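\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ass}{Assumption~A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\underline{a}}
\newcommand{\ua}{\overline{a}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ha}{\widehat{\alpha}}

\begin{document}
\title[The H\"older spectrum of affine zipper curves]{A short proof of the multifractal formalism for affine zipper curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of B\'ar\'any, Kiss and Kolossv\'ary on the pointwise H\"older spectrum of affine zipper curves with dominated splitting of index-1. It needs neither Gibbs measures nor an exceptional set. It yields the whole spectrum, endpoints included, for every signature and without any symmetry or separation condition. We also treat the regular H\"older exponent and apply the results to de Rham's curve.
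\end{abstract}

\maketitle

\section{Introduction and Statements}

We first recall the curves in question, whose construction goes back to Hutchinson~\cite{Hut}.

\begin{definition}
Let $N\ge2$ and let $f_i(z)=A_iz+t_i$, $i=0,\dots,N-1$, be invertible affine contractions of $\R^d$. They form an \emph{affine zipper} $\mathcal S$ with vertices $z_0,\dots,z_N$ and signature $(\varepsilon_i)\in\{0,1\}^N$ if $f_i(z_0)=z_{i+\varepsilon_i}$ and $f_i(z_N)=z_{i+1-\varepsilon_i}$ for all $i$. We write $\Gamma$ for the attractor and put $\zeta=z_N-z_0$.
\end{definition}

Cut $[0,1]$, from left to right, into intervals $I_0,\dots,I_{N-1}$ of positive lengths $\lambda_0,\dots,\lambda_{N-1}$. Let $g_i$ be the affine map of $[0,1]$ onto $I_i$ with slope $(-1)^{\varepsilon_i}\lambda_i$. The \emph{linear parametrization} of $\Gamma$ is the unique continuous $v\colon[0,1]\to\R^d$ with $v\circ g_i=f_i\circ v$ for all $i$. It runs from $z_0$ to $z_N$. Its \emph{pointwise H\"older exponent} is
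\[
\alpha(x)=\liminf_{y\to x}\frac{\log\|v(x)-v(y)\|}{\log|x-y|}.
\]
Let $\overline\alpha(x)$ be the corresponding upper limit. When the two agree, their value is the \emph{regular} exponent $\alpha_r(x)$. Put $E(\beta)=\{\alpha=\beta\}$ and $E_r(\beta)=\{\alpha_r=\beta\}$. We use the convention $\dim_H\emptyset=-\infty$.

Protasov~\cite{Pro} studied the local regularity of such curves through joint spectral characteristics of the matrices. B\'ar\'any, Kiss and Kolossv\'ary~\cite{BKK} computed $\dim_HE(\beta)$ on part of the spectrum under the domination condition below. The whole spectrum was found by Allaart~\cite{All} when the $f_i$ are similitudes, and by Jaerisch and Sumi~\cite{JS} for distribution functions of Gibbs measures.

For a word $w=i_1\dots i_n$ of length $|w|=n$, let $A_w=A_{i_1}\cdots A_{i_n}$. Define $f_w$, $g_w$ and $\lambda_w$ likewise, and let $I_w=g_w([0,1])$. The line spanned by $z\ne0$ is denoted by $\langle z\rangle$.

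\begin{definition}\label{def:dom}
The matrices have \emph{dominated splitting of index-1} if there is a non-empty open set $M\subset\mathbb{PR}^{d-1}$, with finitely many components whose closures are disjoint, such that $A_i\overline M\subset M$ for all $i$ and some hyperplane contains no line of $\overline M$. The zipper is \emph{non-degenerate} if, in addition, $\langle A_u\zeta\rangle\in M$ for some word $u$.
\end{definition}

In \cite{BKK} non-degeneracy also includes the strong open set condition, which we do not need. The \emph{pressure} $P(t)$ is the unique root $s$ of
\[
\lim_{n\to\infty}\frac1n\log S_n(t,s)=0,\qquad\text{where}\quad S_n(t,s)=\sum_{|w|=n}\|A_w\|^t\lambda_w^{-s}.
\]
Let $d_0>0$ be the zero of $P$, and put
\[
\alpha_{\min}=\lim_{t\to+\infty}\frac{P(t)}t,\qquad
\alpha_{\max}=\lim_{t\to-\infty}\frac{P(t)}t,\qquad
\ha=P'(0),
\]
\[
D(\beta)=\inf_{t\in\R}\{t\beta-P(t)\}.
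\]
The following contains the main theorem of \cite{BKK}. There the formula is stated on $[\ha,\ha+\varepsilon]$ for some $\varepsilon>0$, and on $[\alpha_{\min},\ha+\varepsilon]$ under a symmetry condition.

\begin{theorem}\label{thm:main}
Let $\mathcal S$ be non-degenerate. Then $\alpha(x)=\ha\ge1/d_0$ for Lebesgue almost every $x$, and
\[
\dim_HE(\beta)=D(\beta)\qquad\text{for every }\beta\in\R.
\]
This function is non-negative, continuous and concave on $[\alpha_{\min},\alpha_{\max}]$. Outside this interval $E(\beta)$ is empty.
\end{theorem}

The regular exponent is governed by a cone condition. Write $\tA_i=(-1)^{\varepsilon_i}A_i$.

\begin{ass}
There is a closed convex cone $C\subset\R^d$, containing no line, such that $\zeta\in C^o$ and $\tA_i(C\setminus\{0\})\subset C^o$ for all $i$.
\end{ass}

\begin{theorem}\label{thm:A}
Under Assumption~A, $\dim_HE_r(\beta)=\dim_HE(\beta)=D(\beta)$ for every $\beta\in\R$. In particular, both spectra are continuous and concave on $[\alpha_{\min},\alpha_{\max}]$.
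\end{theorem}

\begin{theorem}\label{thm:equiv}
Let $\mathcal S$ be non-degenerate. If Assumption~A holds, then $\alpha_r(x)=\ha$ almost everywhere. If it fails, then $\alpha_r(x)$ exists only on a Lebesgue null set.
\end{theorem}

\begin{remark}
These correspond to Theorems 1.3--1.5 of \cite{BKK}. Two points of formulation need comment.

(a) Theorem 1.3 of \cite{BKK} also calls $\dim_HE_r$ continuous and concave on its domain, although this function is determined there only under Assumption~A. We prove the claim under that assumption. Example~\ref{ex:Er} shows that without it continuity can fail on every interval containing $\ha$.

(b) In \cite{BKK}, where the proofs are written for signature zero, Assumption~A is stated projectively, with the extra requirement $A_iz\cdot z>0$ on $C\setminus\{0\}$. This excludes $A_iC\subset-C$, since $A_i$ would then have an eigenvector in $C$ with a negative eigenvalue. So their condition implies ours. Ours implies theirs for any inner product in which the vectors of $C$ make acute angles. Theorem~\ref{thm:equiv} needs the coordinate-free form, see Example~\ref{ex:angle}.
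\end{remark}

The proof in \cite{BKK} builds Gibbs measures from the invariant bundles of the splitting. It then controls the chords $v(x)-v(y)$ by analysing adjacent codings, outside an exceptional set whose dimension must be estimated. We replace chords by the diameters of the arcs $v(I_w)$, which are always comparable to $\|A_w\|$. This gives a formula for $\alpha(x)$ at \emph{every} point. One covering argument then gives the upper bound and the almost sure value. One sequence of independent random words gives the lower bound for all $\beta$, endpoints included. Beyond calculus, Theorems~\ref{thm:main} and~\ref{thm:A} use only Fekete's lemma, Kolmogorov's strong law and the mass distribution principle.

The individual tools have precedents. Reading the exponent from oscillations on neighbouring intervals is standard, see Jaffard~\cite{Jaf}. The covering argument is of the type in \cite{BMP,Jaf}, and neighbouring cylinders enter the closely related upper bound of \cite{JS}. (The lower bound in \cite{JS} is quoted from the multifractal theory of Gibbs measures, which we do not use.) Concatenating blocks of growing length is familiar from \cite{FLW,Feng}, and our block distributions are Cram\'er's exponential tilts.

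Section~\ref{sec:P} collects what we need about the pressure, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:A} and~\ref{thm:equiv} are proved in Section~\ref{sec:A}. Section~\ref{sec:ex} contains the examples.

\section{Pressure for dominated matrices}\label{sec:P}

Let $\mathcal S$ be non-degenerate. Constants implied by $O(\cdot)$ and $\asymp$ never depend on the words, points or indices being varied. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the least and greatest $\lambda_i$. For a non-empty word put
\[
a(w)=\frac{\log\|A_w\|}{\log\lambda_w}.
\]
Since the $A_i$ are invertible contractions, $0<a(w)\le L$ for some constant $L$.

Let $\M=\{z\neq0:\langle z\rangle\in\overline M\}$. Let $\ell$ be a linear functional of norm one whose kernel is the hyperplane of Definition~\ref{def:dom}. Estimates like the next one are well known \cite{BKK,BKM}; here is a direct proof.

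\begin{lemma}\label{lem:cone}
There is $c\in(0,1)$ such that $|\ell(A_wz)|\ge c\|A_w\|\|z\|$ for all words $w$ and all $z\in\M$.
\end{lemma}

\begin{proof}
By compactness, $|\ell(z)|\ge c_1\|z\|$ on $\M$ for some $c_1>0$, which settles the empty word. The set $M_1=\bigcup_iA_i\overline M$ is a compact subset of $M$. So there is $\rho>0$ such that $z+h\in\M$ whenever $\|z\|=1$, $\langle z\rangle\in M_1$ and $\|h\|\le\rho$. For such $z$ the functional $\ell A_w$ has no zero on this ball, hence has constant sign there. Therefore
\begin{align*}
2|\ell A_wz|&=|\ell A_w(z+h)|+|\ell A_w(z-h)|\\
&\ge c_1\bigl(\|A_w(z+h)\|+\|A_w(z-h)\|\bigr)\ge2c_1\|A_wh\|.
\end{align*}
Maximising over $h$ gives $|\ell A_wz|\ge c_1\rho\|A_w\|$. For general $z\in\M$ and $w=w'i$, apply this to $w'$ and $A_iz/\|A_iz\|$, and use $\|A_{w'}\|\ge\|A_w\|$ and the invertibility of $A_i$.
\end{proof}

For a unit vector $z\in\M$ we get $\|A_uA_wz\|\ge c\|A_u\|\|A_wz\|\ge c^2\|A_u\|\|A_w\|$. Thus, with $\kappa=-2\log c$,
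\begin{equation}\label{eq:add}
\bigl|\log\|A_{uw}\|-\log\|A_u\|-\log\|A_w\|\bigr|\le\kappa .
\end{equation}
By non-degeneracy, some chord $f_u(z_N)-f_u(z_0)=A_u\zeta$ of $\Gamma$ lies in $\M$. Since $v(I_w)=f_w(\Gamma)$, the lemma also gives
\begin{equation}\label{eq:diam}
\operatorname{diam}v(I_w)\asymp\|A_w\|.
\end{equation}
The proof of Theorem~\ref{thm:main} uses domination only through \eqref{eq:add} and \eqref{eq:diam}.

\begin{lemma}\label{lem:P}
The pressure is well defined and has the following properties.
\begin{enumerate}
\item[(i)] $e^{-\kappa|t|}\le S_n(t,P(t))\le e^{\kappa|t|}$ for all $n$ and $t$.
\item[(ii)] $P(0)=-1$ and $P'(0)$ exists.
\item[(iii)] The limits $\alpha_{\min}$ and $\alpha_{\max}$ exist. The function $D$ is non-negative, continuous and concave on $[\alpha_{\min},\alpha_{\max}]$, and equals $-\infty$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:add}, both sequences $\kappa|t|\pm\log S_n(t,s)$ are subadditive. By Fekete's lemma, $\Phi(t,s)=\lim\frac1n\log S_n(t,s)$ exists and $|\log S_n-n\Phi|\le\kappa|t|$. The $s$-derivative of $\frac1n\log S_n$ lies between $\log(1/\lambda_{\max})$ and $\log(1/\lambda_{\min})$. So $\Phi(t,\cdot)$ is increasing and has a unique zero, and (i) follows.

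(ii) Define $P_n(t)$ by $S_n(t,P_n(t))=1$. It is smooth by the implicit function theorem, and $P_n(0)=P(0)=-1$. By (i) and the derivative bound, $|P_n(t)-P(t)|=O(|t|/n)$. Hence $(P_n(t)+1)/t\to(P(t)+1)/t$ uniformly on $t\ne0$. Each function on the left has a limit as $t\to0$, so the one on the right does too.

(iii) For $\theta\ge1$ we have $S_n(\theta t,\theta P(t))\le S_n(t,P(t))^\theta$, which is bounded in $n$. Thus $P(\theta t)\ge\theta P(t)$. Also $|P(t)+1|\le L|t|$, because $0<a(w)\le L$. So the limits exist, are finite, and satisfy
\[
\alpha_{\min}=\sup_{t>0}P(t)/t,\qquad\alpha_{\max}=\inf_{t<0}P(t)/t .
\]
This gives $D\ge0$ on the interval. Outside it, $t\beta-P(t)\to-\infty$ as $t\to+\infty$ or as $t\to-\infty$. Being an infimum of affine functions, $D$ is concave and upper semicontinuous. It is therefore continuous on any compact interval where it is finite.
\end{proof}

\section{Pointwise H\"older exponent of non-degenerate zippers}\label{sec:main}

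Put $K=2/\lambda_{\min}$. Call a word $w$ \emph{near} $x$ if $\operatorname{dist}(x,I_w)\le K\lambda_w$. Let $\la(x)$ and $\ua(x)$ be the lower and upper limits of $a(w)$ as $|w|\to\infty$ through the words near $x$. Both are Borel functions of $x$.

Given $y\ne x$, let $r=|x-y|$ and consider the shortest words with $\lambda_w\le r/2$, that is, those with no proper prefix of this kind. Their intervals tile $[0,1]$ and have lengths in $(r/K,r/2]$. Let $\mathcal W(x,y)$ consist of those whose intervals meet the segment $[x,y]$. Then
\begin{equation}\label{eq:tile}
\begin{gathered}
\#\mathcal W(x,y)\le K+2,\quad\text{every $w\in\mathcal W(x,y)$ is near $x$ and has $\lambda_w\asymp r$,}\\
\text{and $I_w\subset[x,y]$ for at least one $w\in\mathcal W(x,y)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:formula}
For every $x\in[0,1]$ we have $\alpha(x)=\la(x)$.
\end{lemma}

\begin{proof}
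Let $w$ be near $x$. By \eqref{eq:diam} and the triangle inequality, some $y\in I_w$ has $\|v(x)-v(y)\|\ge c'\|A_w\|$, where $c'>0$ is a constant. Also $0<|x-y|\le(K+1)\lambda_w$. So the quotient defining $\alpha(x)$ is at most $a(w)+o(1)$ as $|w|\to\infty$. Hence $\alpha(x)\le\la(x)$.

Conversely, let $y\ne x$. By \eqref{eq:diam} and \eqref{eq:tile}, some $w\in\mathcal W(x,y)$ has $\|v(x)-v(y)\|=O(\|A_w\|)$. So the quotient is at least $a(w)-o(1)$ as $y\to x$. Hence $\alpha(x)\ge\la(x)$.
\end{proof}

\begin{prop}\label{prop:upper}
For every $\beta\in\R$,
\[
\dim_H\{\la\le\beta\}\le\inf_{t\ge0}\{t\beta-P(t)\},\qquad
\dim_H\{\ua\ge\beta\}\le\inf_{t\le0}\{t\beta-P(t)\}.
\]
\end{prop}

\begin{proof}
Fix one of the two sets, a number $t$ of the corresponding sign, and $\eta>0$. Let $G$ be the set of words with $t\,a(w)\le t\beta+\eta$. Every point of the set has infinitely many words of $G$ near it. For $w\in G$ we have $\lambda_w^{t\beta+\eta}\le\|A_w\|^t$. With $s=t\beta-P(t)+2\eta$, Lemma~\ref{lem:P}(i) gives
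\[
\sum_{w\in G}\lambda_w^s\le\sum_{n\ge1}\lambda_{\max}^{n\eta}S_n(t,P(t))<\infty .
\]
If $s\le0$, then $G$ is finite and the set is empty. If $s>0$, then for every $m$ the set is covered by intervals of lengths $(2K+1)\lambda_w$, with $w\in G$ and $|w|\ge m$. So its $s$-dimensional Hausdorff measure is zero. Now let $\eta\to0$.
\end{proof}

For the lower bound we use two textbook facts.
\begin{itemize}
\item Kolmogorov's strong law \cite[Ch.~IV, \S3]{Shi}: if $X_k$ are independent and $\sum_k\operatorname{Var}(X_k)/k^4<\infty$, then $\sum_{j\le k}(X_j-\mathbb EX_j)=o(k^2)$ almost surely.
\item The mass distribution principle \cite[Prop.~2.3]{Fal}: if a probability measure $\nu$ satisfies $\liminf_{r\to0}\log\nu(B(x,r))/\log r\ge s$ at $\nu$-almost every $x$, then every Borel set of positive measure has Hausdorff dimension at least $s$.
\end{itemize}

\begin{prop}\label{prop:lower}
If $\beta\in[\alpha_{\min},\alpha_{\max}]$, then $\dim_H\{\la=\ua=\beta\}\ge D(\beta)$.
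\end{prop}

\begin{proof}
Write $D=D(\beta)\ge0$ and $\psi(w)=\log\|A_w\|-\beta\log\lambda_w$. Then $\psi(w)=O(|w|)$, and $|\psi(uw)-\psi(u)-\psi(w)|\le\kappa$ by \eqref{eq:add}.

\emph{Step 1: random words.} Since $D\le t\beta-P(t)$ for every $t$,
\begin{equation}\label{eq:Z}
Z_k(t):=\sum_{|w|=k}\lambda_w^De^{t\psi(w)}\ge S_k(t,P(t))\ge e^{-\kappa|t|}.
\end{equation}
Let $t_k$ minimise $\log Z_k(t)+t^4$. (The term $t^4$ makes the minimum exist even when $\beta$ is an endpoint.) Comparison with $t=0$ gives $t_k^4-\kappa|t_k|\le k\log N$, so $t_k=O(k^{1/4})$.

Choose independent words $W_1,W_2,\dots$, where $W_k$ has length $k$ and law
\[
\pi_k(w)=\lambda_w^De^{t_k\psi(w)}/Z_k(t_k).
\]
Put $Y_k=t_k\psi(W_k)-\log Z_k(t_k)$, so that $\pi_k(W_k)=\lambda_{W_k}^De^{Y_k}$. The vanishing of the derivative at $t_k$, together with \eqref{eq:Z}, gives
\[
\mathbb E\psi(W_k)=\frac{Z_k'(t_k)}{Z_k(t_k)}=-4t_k^3=O(k^{3/4}),\qquad
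\mathbb EY_k\le-4t_k^4+\kappa|t_k|\le O(1).
\]
The variances of $\psi(W_k)$ and $Y_k$ are $O(k^2)$ and $O(k^{5/2})$. So, almost surely,
\begin{equation}\label{eq:lln}
\sum_{j\le k}\psi(W_j)=o(k^2),\qquad\sum_{j\le k}Y_j\le o(k^2).
\end{equation}

\emph{Step 2: a random point.} Fix a word $q$ with $I_q\subset(0,1)$, and let $\delta>0$ be the distance from $I_q$ to $\{0,1\}$. Put
\[
U_k=W_1\,q\,W_2\,q\cdots q\,W_k,\qquad r_k=\delta\lambda_{U_k}.
\]
Then $-\log r_k\asymp k^2$ and $\log(r_k/r_{k+1})=O(k)$. Let $x$ be the common point of the intervals $I_{U_k}$, and let $\nu$ be its law. Since $x\in I_{U_kq}$, the open ball $B(x,r_k)$ lies in the interior of $I_{U_k}$. From now on fix an outcome satisfying \eqref{eq:lln}.

\emph{Step 3: the exponent at $x$.} Let $w$ be a long word near $x$, and choose $k$ with $r_{k+1}\le(K+1)\lambda_w<r_k$. Then $I_w\subset B(x,r_k)\subset I_{U_k}$, so $w=U_kw'$. Here $\lambda_{w'}=\lambda_w/\lambda_{U_k}\ge e^{-O(k)}$, so $|w'|=O(k)$. Hence
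\[
\psi(w)=\sum_{j\le k}\psi(W_j)+O(k)=o(k^2),
\]
and $a(w)-\beta=\psi(w)/\log\lambda_w\to0$. Thus $\la(x)=\ua(x)=\beta$.

\emph{Step 4: the mass near $x$.} Different values of $(W_1,\dots,W_k)$ give intervals $I_{U_k}$ with disjoint interiors. So for $r_{k+1}\le r<r_k$,
\[
\nu(B(x,r))\le\prod_{j\le k}\pi_j(W_j)=\prod_{j\le k}\lambda_{W_j}^De^{Y_j}\le r^De^{o(k^2)}=r^{D-o(1)}.
\]
The mass distribution principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:formula},
\[
\{\la=\ua=\beta\}\subset E(\beta)\subset\{\la\le\beta\}\cap\{\ua\ge\beta\}.
\]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\dim_HE(\beta)=D(\beta)$, and Lemma~\ref{lem:P}(iii) describes this function.

By Lemma~\ref{lem:P}(ii), $t\beta-P(t)=1+t(\beta-\ha)+o(t)$ as $t\to0$. So Proposition~\ref{prop:upper} shows that $\{\la\le\beta\}$ has dimension less than one if $\beta<\ha$, and that $\{\ua\ge\beta\}$ has dimension less than one if $\beta>\ha$. Hence
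\begin{equation}\label{eq:ae}
\la(x)=\ua(x)=\ha\quad\text{for Lebesgue almost every }x.
\end{equation}
Finally, $1=\dim_HE(\ha)\le d_0\ha-P(d_0)=d_0\ha$.
\end{proof}

\begin{remark}
Unless the spectrum is a single point, $\ha<\alpha_{\max}$, so the interval $[\ha,\ha+\varepsilon]$ of \cite{BKK} can be taken inside it. To see this, define $\psi$ with $\beta=\alpha_{\max}$. Letting $t\to-\infty$ in $\|A_w\|^t\lambda_w^{-P(t)}\le e^{\kappa|t|}$ gives $\psi\ge-\kappa$. If $\alpha_{\min}<\alpha_{\max}$, then $\psi$ is unbounded, since $E(\alpha_{\min})\neq\emptyset$. Choose $u$ with $\psi(u)\ge3\kappa+1$. By \eqref{eq:add}, a word containing $m$ disjoint copies of $u$ has $\psi\ge m-\kappa$. For almost every $x$, the word $u$ occurs with positive frequency in the coding of $x$, so $\la(x)<\alpha_{\max}$.
\end{remark}

\section{Zippers under Assumption A}\label{sec:A}

The increment of $v$ across $I_w$, from the left endpoint to the right, is $\tA_w\zeta$.

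\begin{proof}[Proof of Theorem~\ref{thm:A} and of the first half of Theorem~\ref{thm:equiv}]
The zipper is non-degenerate, with $M$ the set of lines meeting $C^o$ and with $\ell$ positive on $C\setminus\{0\}$. All the increments $\tA_w\zeta$ lie in $C$. The endpoints of the intervals $I_w$ are dense, so $\ell\circ v$ is non-decreasing.

Given $y\ne x$, take $w\in\mathcal W(x,y)$ with $I_w\subset[x,y]$. By Lemma~\ref{lem:cone},
\[
\|v(x)-v(y)\|\ge\ell(\tA_w\zeta)\ge c\|\zeta\|\|A_w\|.
\]
With \eqref{eq:tile} this gives $\overline\alpha(x)\le\ua(x)$. Hence $\{\la=\ua=\beta\}\subset E_r(\beta)\subset E(\beta)$. Now apply Proposition~\ref{prop:lower}, Theorem~\ref{thm:main} and \eqref{eq:ae}.
\end{proof}

For the converse we follow the idea of \cite{BKK} and look for chords in strongly contracted directions. This is the only place where we need the theorem of Bochi and Gourmelon \cite[Theorem~B]{BG}: under dominated splitting of index-1 there is $\tau\in(0,1)$ such that the second singular value satisfies $\sigma_2(A_w)=O(\tau^{|w|}\|A_w\|)$. (For $d=1$ put $\sigma_2=0$.)

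Let $\mathcal S$ be non-degenerate. Fix a unit vector $z_*\in\M$ and define the functionals $\xi_w=\ell A_w/\ell(A_wz_*)$. By Lemma~\ref{lem:cone}, they are uniformly bounded and satisfy $|\xi_w(z)|\ge c\|z\|$ on $\M$. We claim that
\begin{equation}\label{eq:rank1}
A_wz=\xi_w(z)A_wz_*+O(\tau^{|w|}\|A_w\|\|z\|),\qquad\xi_{uw}=\xi_w+O(\tau^{|w|}).
\end{equation}
Indeed, $h=z-\xi_w(z)z_*$ satisfies $\|h\|=O(\|z\|)$ and $A_wh\in\ker\ell$. The parallelogram spanned by $A_wz_*$ and $A_wh$ therefore has area at least $c\|A_w\|\|A_wh\|$. Its area is also at most $\|A_w\|\sigma_2(A_w)\|h\|$, which proves the first estimate. The second follows from the first, from Lemma~\ref{lem:cone} and \eqref{eq:add}, and from the identity
\[
\xi_{uw}(z)-\xi_w(z)=\ell(A_uA_wh)/\ell(A_{uw}z_*).
\]

Let $\Lambda$ be the non-empty compact set of accumulation points of $\xi_w$ as $|w|\to\infty$. Each $\xi\in\Lambda$ satisfies $|\xi(z)|\ge c\|z\|$ on $\M$. Since $\xi_wA_i=\xi_w(A_iz_*)\xi_{wi}$, each $\xi A_i$ is a non-zero multiple of an element of $\Lambda$. The next two lemmas complete the proof of Theorem~\ref{thm:equiv}.

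\begin{lemma}
If $\xi\circ v$ is not monotone for some $\xi\in\Lambda$, then $\overline\alpha(x)>\alpha(x)$ almost everywhere.
\end{lemma}

\begin{proof}
As $\xi\circ v$ is continuous and not monotone, there are $x_1<x_2<x_3$ with $\xi v(x_1)$ strictly between $\xi v(x_2)$ and $\xi v(x_3)$. Choose a short interval $I_q\subset[0,x_2)$ containing $x_1$, and a long word $p$ with $\xi_p$ close to $\xi$. By \eqref{eq:rank1} we can do this so that $\xi_uv(x')$ lies between $\xi_uv(x_2)$ and $\xi_uv(x_3)$ for every $x'\in I_q$ and every word $u$ ending in $p$.

The digits of a Lebesgue random point are independent with law $(\lambda_i)$. So almost every $x$ equals $g_u(x')$, with $x'\in I_q$, for infinitely many $u$ ending in $p$. For each such $u$ pick $y'\in[x_2,x_3]$ with $\xi_uv(y')=\xi_uv(x')$, and let $y=g_u(y')$. Then $|x-y|\asymp\lambda_u$, while \eqref{eq:rank1} gives $\|v(x)-v(y)\|=O(\tau^{|u|}\|A_u\|)$. Since $u$ is near $x$,
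\[
\overline\alpha(x)\ge\la(x)+\frac{\log\tau}{\log\lambda_{\min}}>\alpha(x).\qedhere
\]
\end{proof}

\begin{lemma}
If $\xi\circ v$ is monotone for every $\xi\in\Lambda$, then Assumption~A holds.
\end{lemma}

\begin{proof}
A chord of $\Gamma$ lies in $\M$, so no $\xi\circ v$ is constant. By monotonicity, $\xi(\zeta)\ne0$. Hence
\[
Q=\{z:\xi(z)/\xi(\zeta)>0\text{ for all }\xi\in\Lambda\}
\]
is an open convex cone containing $\zeta$. Let $z\in Q$ and $\xi\in\Lambda$. Since $\xi\tA_i$ is a non-zero multiple of an element of $\Lambda$, the numbers $\xi(\tA_iz)$ and $\xi(\tA_i\zeta)$ are non-zero and have the same sign. By monotonicity this is the sign of $\xi(\zeta)$. Thus $\tA_iQ\subset Q$.

Put $C_0=Q\cap\M$. Then $\tA_iC_0\subset C_0^o$, and the unit vectors of $C_0$ form a compact set because $|\xi(z)|\ge c\|z\|$ on $\M$. For long words $w$, the number $|\xi_w(\zeta)|$ is bounded below. By \eqref{eq:rank1}, $\langle A_w\zeta\rangle$ is then close to $\langle A_wz_*\rangle$, which lies in the compact set $M_1\subset M$. So there is $n\ge1$ with $\tA_w\zeta\in C_0^o$ whenever $|w|=n$.

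Let $V_w=C_0$ for $|w|=n$. For $|w|=n-1,\dots,0$ in turn, choose a closed ball $V_w\subset Q$ centred at $\tA_w\zeta$, so small that $\tA_iV_w\subset V_{iw}^o$ for all $i$. Let $C$ be the convex cone generated by all the $V_w$. It is generated by a compact subset of $Q$, so it is closed and contains no line. It has $\zeta$ in its interior. Each $\tA_i$ maps every generator, and hence every non-zero vector of $C$, into $C^o$.
\end{proof}

\section{Examples, de Rham's curve and two limitations}\label{sec:ex}

All the zippers below are planar and have signature zero.

\begin{example}
De Rham's curve with parameter $\omega\in(0,1/2)$ is the zipper with vertices $(0,-1)$, $(\omega,-\omega)$, $(1,0)$ and matrices
\[
A_0=\begin{pmatrix}\omega&0\\\omega&1-2\omega\end{pmatrix},\qquad
A_1=\begin{pmatrix}1-2\omega&\omega\\0&\omega\end{pmatrix}.
\]
Let $\omega\ne1/3$. As in \cite{BKK}, take the cone spanned by $(1,\eta)$ and $(\eta,1)$, where $\eta$ is small and has the sign of $3\omega-1$. It contains $\zeta=(1,1)$ in its interior. Strict invariance reduces to $\eta(3\omega-1-\omega\eta)>0$, so Assumption~A holds. Thus both spectra equal $D$ on $[\alpha_{\min},\alpha_{\max}]$ for every choice of $(\lambda_0,\lambda_1)$. For $E(\beta)$ with $\beta<\ha$, the results of \cite{BKK} require $\lambda_0=\lambda_1$.
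\end{example}

\begin{example}\label{ex:Er}
Let $N=9$, $z_0=(0,0)$, $z_9=(1,1)$ and $(\lambda_i)=\frac1{16}(2,2,2,4,1,1,1,1,2)$. Let $A_i=\operatorname{diag}(\pm1/3,\lambda_i)$, with the minus sign for $i=2,4,6$. This zipper is non-degenerate and symmetric in the sense of \cite{BKK}, and
\[
\alpha_{\min}=\log_{16}3,\qquad\ha=\log_83,\qquad\alpha_{\max}=\log_43<1 .
\]
Here $v(x)=(\phi(x),x)$, where $\phi$ maps $I_0$ onto $[0,\frac13]$, $I_8$ onto $[\frac23,1]$, and every other $I_i$ onto $[\frac13,\frac23]$.

If $x$ has infinitely many digits other than $0$ and $8$, there are $y\to x$ with $\phi(y)=\phi(x)$. Then $\overline\alpha(x)\ge1>\alpha(x)$. Otherwise $x$ lies in an image $g_w(X)$ of the Cantor set $X$ with digits $0$ and $8$. There $\|v(x)-v(y)\|\asymp|x-y|^{\ha}$, with constants depending on $w$. So $E_r(\beta)=\emptyset$ for $\beta\ne\ha$.

On the other hand, suppose the coding of $x$ is made of the blocks $08$ and $80$, and that of $y$ first differs from it at place $n$. Then $|x-y|\asymp8^{-n}$ and $\|v(x)-v(y)\|\asymp3^{-n}$, so $\alpha_r(x)=\ha$. Thus $\dim_HE_r(\ha)>0$, and $\dim_HE_r$ is discontinuous at $\ha$ from both sides.
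\end{example}

\begin{example}\label{ex:angle}
Let $\zeta=(1,0)$, $b_0=(0,\frac13)$ and $b_1=b_2=(\frac12,-\frac16)$. Put
\[
A_i(x,y)=(x+y)b_i+\eta y\,(1,-1).
\]
Since $\sum_iA_i\zeta=\zeta$, these matrices define a zipper for small $\eta>0$. It satisfies Assumption~A with $C=\{(x,y):\|(x,y)\|\le2(x+y)\}$, so $\alpha_r$ exists almost everywhere. But $A_0\zeta\cdot\zeta=0$. Hence the requirement $A_iz\cdot z>0$ for the standard inner product is not a necessary condition.
\end{example}

\begin{thebibliography}{99}

\bibitem{All} P.~C. Allaart, Differentiability and H\"older spectra of a class of self-affine functions, \emph{Adv. Math.} 328 (2018), 1--39.

\bibitem{BKM} B.~B\'ar\'any, A.~K\"aenm\"aki and I.~D. Morris, Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles, \emph{Israel J. Math.} 239 (2020), 173--214.

\bibitem{BKK} B.~B\'ar\'any, G.~Kiss and I.~Kolossv\'ary, Pointwise regularity of parameterized affine zipper fractal curves, \emph{Nonlinearity} 31 (2018), 1705--1733. Statements are quoted from arXiv:1608.04558.

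\bibitem{BG} J.~Bochi and N.~Gourmelon, Some characterizations of domination, \emph{Math. Z.} 263 (2009), 221--231.

\bibitem{BMP} G.~Brown, G.~Michon and J.~Peyri\`ere, On the multifractal analysis of measures, \emph{J. Stat. Phys.} 66 (1992), 775--790.

\bibitem{Fal} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Feng} D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part I: positive matrices, \emph{Israel J. Math.} 138 (2003), 353--376.

\bibitem{FLW} D.-J. Feng, K.-S. Lau and J.~Wu, Ergodic limits on the conformal repellers, \emph{Adv. Math.} 169 (2002), 58--91.

\bibitem{Hut} J.~E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{JS} J.~Jaerisch and H.~Sumi, Multifractal formalism for generalised local dimension spectra of Gibbs measures on the real line, \emph{J. Math. Anal. Appl.} 491 (2020); arXiv:1902.06962.

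\bibitem{Jaf} S.~Jaffard, Wavelet techniques in multifractal analysis, in \emph{Fractal Geometry and Applications}, Proc. Sympos. Pure Math. 72, Part 2, Amer. Math. Soc., 2004, 91--151.

\bibitem{Pro} V.~Yu. Protasov, Fractal curves and wavelets, \emph{Izv. Math.} 70 (2006), 975--1013.

\bibitem{Shi} A.~N. Shiryaev, \emph{Probability}, 2nd ed., Springer, 1996.

\end{thebibliography}

\end{document}
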